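\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.1in,right=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\les}{\lessapprox}
\newcommand{\ges}{\gtrapprox}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Acoustic Limit for Renormalized Solutions\\ of the Boltzmann Equation in Optimal Scaling}
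\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the three-dimensional Boltzmann equation with the cutoff soft potential $\gamma=-2$, we prove the acoustic limit of DiPerna--Lions solutions with fluctuations of size $\eps^m$, for every $0<m\le1$. Earlier published results require $m\ge\frac12$. For $m<1$ we also show that these solutions follow compressible Euler flows of amplitude $\eps^m$ on the nonlinear time scale $\eps^{-m}$. The data are constrained only through their relative entropy. The missing local conservation of energy is replaced by an approximate local balance of entropy, which comes from a new estimate of oscillations at the scale of the mean free path.
\end{abstract}

\section{Introduction and Main Results}

Consider a gas in the periodic box $\mathbf T^3$ of unit volume, whose distribution $F(t,x,v)\ge0$ obeys
\begin{equation}\label{boltzmann}
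\partial_tF+v\cdot\nabla_xF=\frac1\eps\,\mathcal Q(F,F)
\end{equation}
with a small Knudsen number $\eps$. Here
\[
\mathcal Q(F,F)=\int_{\R^3}\int_{\mathbf S^2}B\,(F'F'_*-FF_*)\,dn\,dv_*,\qquad
B=|v-v_*|^\gamma\,b\Big(\frac{v-v_*}{|v-v_*|}\cdot n\Big),
\]
and $F_*,F',F'_*$ are the values of $F$ at $v_*$, at $v'=\frac12(v+v_*+|v-v_*|n)$ and at $v'_*=v+v_*-v'$. The function $b$ is even and lies between two positive constants. These are the cutoff kernels of \cite{GJJ} whose angular factor is comparable to $|\cos\theta|$. We treat the soft potential $\gamma=-2$ and exponents close to it.

\subsection{Renormalized Solutions}

The Maxwellian with density $\rho$, velocity $\fu$ and temperature $T$ is
\[
\mu=\frac{\rho}{(2\pi T)^{3/2}}\exp\Big\{-\frac{|v-\fu|^2}{2T}\Big\}.
\]
We call $\sqrt T$ its width, and write $\mu^0$ when $(\rho,\fu,T)=(1,0,1)$. The relative entropy and the entropy dissipation are
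\begin{gather*}
H(F|\mu)=\iint\Big(F\log\frac F\mu-F+\mu\Big)dv\,dx,\\
D(F)=\frac14\iiiint B\,(F'F'_*-FF_*)\log\frac{F'F'_*}{FF_*}\,dn\,dv_*\,dv\,dx .
\end{gather*}
By a \emph{renormalized solution} we mean a nonnegative $F\in C([0,\infty);L^1)$ with three properties. First,
$(\partial_t+v\cdot\nabla_x)\Gamma(F)=\eps^{-1}\Gamma'(F)\mathcal Q(F,F)$
for every $\Gamma\in C^1$ such that $(1+y)\Gamma'(y)$ is bounded. Second, for some nonnegative matrix-valued measure $\mathfrak m(t)$,
\begin{equation}\label{conservation}
\partial_t\!\int F\,dv+\dv\!\int vF\,dv=0,\qquad
\partial_t\!\int vF\,dv+\dv\Big(\int v\otimes vF\,dv+\mathfrak m\Big)=0 .
\end{equation}
Third, for almost every $t$,
\begin{equation}\label{entropy}
H(F(t)|\mu^0)+\frac12\int\tr\mathfrak m(t)+\frac1\eps\int_0^tD(F)\le H(F(0)|\mu^0).
\end{equation}
By lower semicontinuity, \eqref{entropy} without $\mathfrak m$ holds for every $t$. The construction of DiPerna and Lions \cite{DL1,DL2} gives such a solution for every datum of finite relative entropy. The measure $\mathfrak m$ is the part of $\int v\otimes vF\,dv$ lost in the limit of their approximations; see Lions and Masmoudi \cite{LM} and the survey \cite{Gol}. No local balance of energy or entropy is known for these solutions.

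Formally, as $\eps\to0$, $F$ approaches a Maxwellian governed by the compressible Euler system. For smooth flows this system reads
\begin{equation}\label{Euler}
\partial_t\rho+\dv(\rho\fu)=0,\quad
\partial_t(\rho\fu)+\dv(\rho\fu\otimes\fu)+\nabla(\rho T)=0,\quad
\partial_t(\rho S)+\dv(\rho S\fu)=0,
\end{equation}
where $S=\log(T^{3/2}/\rho)$. If $F=\mu^0+\delta G^\eps$ and $\delta\to0$ with $\eps$, one expects
\begin{equation}\label{G}
G^\eps\to G=\Big\{\sigma+u\cdot v+\frac{|v|^2-3}2\,\theta\Big\}\mu^0,
\end{equation}
where $(\sigma,u,\theta)$ solves the acoustic system
\begin{equation}\label{acoustic}
\partial_t\sigma+\dv u=0,\qquad\partial_tu+\nabla(\sigma+\theta)=0,\qquad\tfrac32\partial_t\theta+\dv u=0 .
\end{equation}
For $\delta=\eps^m$ the formal argument needs only $m>0$. This is the optimal scaling.

\subsection{Main Theorems}

For smooth solutions, the Euler limit goes back to Nishida \cite{Nis} and Caflisch \cite{Caf}. Guo, Jang and Jiang \cite{GJJ} obtained the acoustic limit for $0<m<1$, for data prepared by a Hilbert expansion. The program of Bardos, Golse and Levermore \cite{BGL1} asks for the same limits from renormalized solutions, under entropy bounds alone. In that setting the acoustic limit was proved for $m>1$ in \cite{BGL2}, for $m>\frac12$ by Golse and Levermore \cite{GL}, and for $m=\frac12$ by Jiang, Levermore and Masmoudi \cite{JLM}. The range $m<\frac12$ is stated as open in \cite{GJJ,JLM}, and \cite{JLM} identifies it as the gap to be closed on the way to the compressible Euler limit.

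These proofs truncate $F$ near $\mu^0$ and bound the resulting conservation defect. The defect is essentially $\delta^2/\sqrt\eps$, which has to be small compared with $\delta$. Our first theorem removes this restriction.

\begin{theorem}\label{thm-acoustic}
Let $\gamma=-2$, $0<m\le1$ and $\delta=\eps^m$. Let $F^\eps=\mu^0+\delta G^\eps$ be any renormalized solutions with $H(F^\eps(0)|\mu^0)\le C_0\delta^2$, and set
\[
(\sigma^\eps,u^\eps,\theta^\eps)=\int\big(1,\,v,\,\tfrac13|v|^2-1\big)G^\eps\,dv .
\]
Suppose that at $t=0$ these moments converge in the sense of distributions to $(\sigma^0,u^0,\theta^0)\in L^2(\mathbf T^3)$. Then at every $t\ge0$ they converge in the same sense to the solution of \eqref{acoustic} with these data. If in addition
\begin{equation}\label{entropic}
\delta^{-2}H(F^\eps(0)|\mu^0)\to\frac12\int\big(|\sigma^0|^2+|u^0|^2+\tfrac32|\theta^0|^2\big)dx,
\end{equation}
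then \eqref{G} holds strongly in $L^1((1+|v|^2)\,dv\,dx)$ at every $t\ge0$.

For each $m$, the same conclusions hold for all $\gamma$ in a neighborhood of $-2$ that depends on $m$.
\end{theorem}

The second theorem reaches times of order $1/\delta$, on which the nonlinear terms of \eqref{Euler} act and shocks can form.

\begin{theorem}\label{thm-euler}
For every $\kappa>0$ there is $\gamma_\kappa>0$ such that the following holds when $|\gamma+2|\le\gamma_\kappa$. Given $C_0,\tau>0$, there are $C,\delta_0>0$ with this property. Let $\eps\le\delta\le\delta_0$, and let $\mu$ be the Maxwellian of a solution of \eqref{Euler} on $[0,\tau/\delta]$ with
$\|(\rho-1,\fu,T-1)\|_{C^1}\le C_0\delta$.
Then every renormalized solution with $H(F(0)|\mu^0)\le C_0\delta^2$ satisfies
\[
\sup_{0\le t\le\tau/\delta}H(F(t)|\mu(t))\le C\,H(F(0)|\mu(0))+C\eps^{-\kappa}\delta^2\Big(\delta+\sqrt{\eps/\delta}\Big).
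\]
\end{theorem}

In particular, if $\gamma=-2$ and $\delta=\eps^m$ with $0<m<1$, the property $H(F|\mu)=o(\delta^2)$ propagates up to time $\tau/\delta$. Euler flows as in the theorem exist, for small $\tau$, for all smooth initial perturbations of size $\delta$ \cite{KM}. On the time scale $1/\delta$ this is the regime of the incompressible Euler limit. Saint-Raymond treated that limit for well-prepared data in \cite{SR1}, and with acoustic waves and temperature fluctuations in \cite{SR2} under an additional integrability assumption on the solutions. No such assumption is made here.

We do not prove local conservation of energy. Instead we construct a truncated entropy that is almost conserved locally. Write $\bar F$ for the convolution of $F$ in $x$ with a standard mollifier of radius $\eps$, and put $U=\int(1,v,\frac12|v|^2)\bar F\,dv$. Regard
\[
\mathsf S=\rho S,\qquad\mathsf J=\rho S\fu,\qquad\Pi=\rho\fu\otimes\fu+\rho TI
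\]
as functions of mass, momentum and energy. Let $\mathsf S_\mu,\mathsf J_\mu,\Pi_\mu$ be their first-order Taylor polynomials at the moments of $\mu$. Both theorems follow from the next one.

\begin{theorem}\label{thm-balance}
For every $\kappa>0$ there is $\gamma_\kappa>0$ such that the following holds when $|\gamma+2|\le\gamma_\kappa$ and $\eps$ is small. Let $\eps\le\delta\le1$ and $1\le\tau\le\eps^{-2}$, and let $F$ be a renormalized solution with $H(F(0)|\mu^0)\le C_0\delta^2$. Then there are functions $\cS\in C([0,\tau];L^1_x)$, $\cJ(t,x)$, $\mathcal R(t,x)$ and $\mathcal I(t)\ge0$ such that
\begin{equation}\label{balance}
\partial_t\cS+\dv\cJ=\mathcal R,\qquad
\|\mathcal R\|_{L^1_{t,x}}\le C\eps^{-\kappa}\delta^2,\qquad
\int_0^\tau\mathcal I\,dt\le C\eps^{-\kappa}\delta\sqrt{\eps\tau}.
\end{equation}
Moreover, for each $t$ and each Maxwellian $\mu$ with $\|(\rho-1,\fu,T-1)\|_{C^1(\mathbf T^3)}\le c_0$,
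\begin{align}
\|\cS-\mathsf S_\mu(U)\|_{L^1_x}&\le C\{H(F(t)|\mu)+\eps^2\},\label{ident1}\\
\|\cJ-\mathsf J_\mu(U)\|_{L^1_x}+\Big\|\int v\otimes v\bar F\,dv-\Pi_\mu(U)\Big\|_{L^1_x}&\le C\{H(F(t)|\mu)+\eps^2\}+\mathcal I(t).\label{ident2}
\end{align}
The positive constants $c_0$ and $C$ do not depend on $\eps,\delta,\tau$ or $F$.
\end{theorem}

A small fraction of the gas may be arbitrarily far from $\mu^0$. Entropy is constant along Euler flows, so a truncation in the entropy produces only quadratic errors, whereas a truncation in density or velocity produces linear ones. The price is that the oscillations of $F$ must be controlled at all temperatures and velocities, including near vacuum, where gradients can persist with no dissipation \cite{BGGL}.

The first step (Section 2) bounds these oscillations by the initial entropy, with a loss $\eps^{-\kappa}$. Regions where $F$ is large obstruct this estimate. We remove them by a descending induction on the size of $F$. The second step (Section 3) builds $\cS$ from the moments of $F$ in velocity windows of all sizes and positions. Section 4 derives the two limits.

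Several ingredients come from elsewhere. Trading the local energy balance for an entropy balance in a relative entropy argument \cite{Daf} is an idea of Feireisl and Novotn\'y \cite{FN}, used with truncated entropies by B\v rezina and Feireisl \cite{BF}. The multiplier in Lemma \ref{averaging} is a variant of those of Jabin, Lin and Tadmor \cite{JLT} and Ars\'enio and Lerner \cite{AL}, and is related to the mixed term of hypocoercivity \cite{Vil}. The proof of Lemma \ref{fit} follows the scheme of Bianchi and Egnell \cite{BE}.

\medskip
\noindent{\bf Remark:} A Maxwellian of height $A$ and width $s$ has mean free path of order $\eps A^{-1}s^{-2-\gamma}$. Our induction uses that this is independent of $s$, up to a small power of $\eps$. This is why the full range of $m$ is obtained only at $\gamma=-2$. We do not settle the problem for other kernels, such as hard spheres, or for amplitudes that decay more slowly than every power of $\eps$.

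\section{Oscillations at the Scale of the Mean Free Path}

In Sections 2 and 3 we fix $0<\kappa\le1$ and a solution as in Theorem \ref{thm-balance}, and we measure $t$ and $x$ in units of $\eps$. The equation becomes $\cT F=\mathcal Q(F,F)$ with $\cT=\partial_t+v\cdot\nabla_x$. We write $z=(t,x)$ and $z+h=(t,x+h)$. Integrals in $x$ are taken over one period with the measure $\eps^3dx$, and $dz=\eps^3dt\,dx$ on $0\le t\le\tau/\eps$. For functions of $(z,v)$, norms and measures refer to $dz\,dv$ unless a time is specified. Put
\[
\varrho=\int F\,dv,\qquad\nu=\iint BF_*\,dn\,dv_*,\qquad
d=\iint B\big(\sqrt{F'F'_*}-\sqrt{FF_*}\big)^2dn\,dv_* .
\]
The entropy inequality gives
\begin{equation}\label{apriori}
\|d\|_1+\sup_t\big\|\sqrt{F(t)}-\sqrt{\mu^0}\big\|_2^2\le C\delta^2,\qquad
\|(1+|v|^2)F\|_1+\int\varrho\log^+\!\varrho\,dz\le C\eps^{-3}.
\end{equation}

We use the parameters
\[
V=\eps^{-20},\qquad A_*=V^N,\qquad K=A_*^{1/L},\qquad\Lambda=\eps^{-\alpha},\qquad\cB=K\delta^2 .
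\]
The absolute constant $N$ is fixed in \eqref{top} below. The integer $L$ is so large that $K\le\eps^{-\kappa/2}$. We write $X\les Y$ for $X\le C\Lambda^CY$, where \emph{the exponent may depend on $L$ but not on $\alpha$}. Thus $\log V\les1$. We choose $\alpha>0$ last, so small that every power $\Lambda^C$ that occurs is at most $K^{1/4}$. With $\gamma_\kappa=\alpha/60$ we have
\begin{equation}\label{gamma}
\Lambda^{-1}\le s^{\gamma+2}\le\Lambda\qquad\text{for }V^{-3}\le s\le V^3 .
\end{equation}
A quantity is \emph{negligible} if it is $\les\eps^3$. The letter $e$ denotes any nonnegative function of $(z,v)$ with $\|e\|_1\les\cB$. It may change from line to line, and may depend on a translation parameter, with a uniform bound.

\subsection{Averaging and Cutoffs}

Fix a smooth radial function $0\le\omega\le1$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Put $\omega_s=s^{-3}\omega(\cdot/s)$, acting by convolution in $v$, and $\varpi=\omega(\cdot/V)$. Let $\Phi_r$ be the mollifier in $x$ of radius $r$, and $\Phi=\Phi_1$, so that $\bar F=\Phi*F$. The scales $r,s,\lambda$ are powers of $2$. We write $\Delta_hg(z)=g(z+h)-g(z)$ and $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$.

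Let $\Gamma$ be smooth, concave and nondecreasing, with $\Gamma(y)=y$ for $y\le\frac12$ and $\Gamma(y)=1$ for $y\ge2$. Since $|\mathcal Q|\le d+2\sqrt{d\nu F}$,
\begin{equation}\label{renorm}
|\cT\Gamma(F/A)|\le A^{-1}d+C\big\{d\,\nu\,\Gamma(F/A)/A\big\}^{1/2}.
\end{equation}
With $\hat g$ the Fourier transform in $v$, define
\[
\|g\|_{(s)}^2=\int\langle s\eta\rangle^{-3}|\hat g(\eta)|^2d\eta,\qquad
\cE_J[g]=\sup\ \frac sr\int\|\Delta_hg\|_{(s)}^2\,dz .
\]
The supremum is over $2^{-J}\le r\le1$, $|h|\le r$ and $V^{-1}\le s\le V^2$.

\begin{lemma}\label{averaging}\emph{(Averaging):}
Let $0\le g\le1$ be supported in $|v|\le CV$, with $\cT g\in L^1$, and let $g^0\in L^2$ depend only on $v$. For $|h|\le r\le1$ and $V^{-1}\le s\le V^2$,
\[
\frac sr\int\|\Delta_hg\|_{(s)}^2dz\le C\|\Psi\,\cT g\|_1+C\sup_t\|g(t)-g^0\|_2^2+CV^{-1}\|g\|_2^2 .
\]
Here $\Psi=\int Y(h')\cdot\cK*\Delta_{h'}g\,dh'$, where $|Y(h')|\le Cr^{-1}|h'|^{-2}\exp(-|h'|/2r)$ and $\cK$ is the kernel in $v$ with symbol $is\eta\langle s\eta\rangle^{-1}\omega(r\eta/V)$. In particular $|\Psi|\le C\log(V/r)$.
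\end{lemma}

\begin{proof}
Let $\xi$ be the frequency in $x$, and set
\[
\mathsf m=\frac{r\xi}{\langle r\xi\rangle^2}\cdot\frac{s\eta}{\langle s\eta\rangle}\,\omega(r\eta/V).
\]
Then $\Psi=\mathsf m(D)g$ has the stated form, because the kernel $Y$ is odd. Also $\|\cK\|_{L^1}\le C\log(V/r)$ by dyadic decomposition of its symbol. After mollifying in $x$ and passing to the limit,
\[
\frac d{dt}\langle\mathsf m(D)g,g\rangle+\langle(\xi\cdot\nabla_\eta\mathsf m)(D)g,g\rangle=2\langle\Psi,\cT g\rangle .
\]
The symbol $\mathsf m$ is bounded and vanishes at $\xi=0$. Direct differentiation gives
\[
\xi\cdot\nabla_\eta\mathsf m\ge\frac sr\,\frac{|r\xi|^2}{\langle r\xi\rangle^2}\,\langle s\eta\rangle^{-3}-\frac CV .
\]
Integrate in time and use $|\exp(ih\cdot\xi)-1|\le C|r\xi|/\langle r\xi\rangle$.
\end{proof}

Next we construct a cutoff that removes the places where an average of $g$ is large. Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Given a threshold $\vartheta$, an integer $J$ and a set of scales $s$ in $[V^{-1},V^2]$, put $\vartheta'=\vartheta/(2J+1)$ and
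\[
u_{j,s}=\Phi_{2^{-j}}*\omega_s*g,\qquad
\chi[g]=\prod_s\prod_{j=0}^J\zeta\Big(\frac{u_{j,s}-\vartheta}{\vartheta'}-2j\Big).
\]
This function has three properties.
\begin{itemize}
\item[(C1)] If $\chi[g]\ne1$, then some $u_{j,s}\ge\vartheta$.
\item[(C2)] The set where $\chi[g]\ne0$ and $\omega_s*g\ge4\vartheta$ has measure at most $C\vartheta^{-2}2^{-J}s^{-1}\cE_J[g]$.
\item[(C3)] There are $c_{j,s}\ge0$, with $\|c_{0,s}\|_2^2\le Cs\,\cE_J[g]$ and $\|c_{j,s}\|_1\le C\cE_J[g]/\vartheta'$ for $j\ge1$, such that
\[
|\cT\chi[g]|\le\frac C{\vartheta'}\sum_{j,s}\one_{u_{j,s}\ge\vartheta}\big\{\Phi_{2^{-j}}*\omega_s*|\cT g|+c_{j,s}\big\}.
\]
\end{itemize}
Property (C1) is clear. On the set in (C2) we have $\omega_s*g-u_{J,s}\ge2\vartheta$, and Chebyshev's inequality applies. For (C3), let $r=2^{-j}$. Then
\[
\cT u_{j,s}=\Phi_r*\omega_s*\cT g+\nabla\Phi_r*(v\omega_s)*g,
\]
and the last term has squared $L^2$ norm at most $C(s/r)\cE_J[g]$. If $j\ge1$, the derivative of the $j$th factor contributes only where the $(j-1)$st factor is nonzero. There $u_{j,s}-u_{j-1,s}\ge\vartheta'$, and this set has measure at most $C\vartheta'^{-2}(r/s)\cE_J[g]$. The Cauchy--Schwarz inequality gives (C3). The staggered thresholds are what make the small scales cost only an $L^1$ error.

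We apply this first to $g_*=\omega(v/7V)\Gamma(F/A_*)$, with $\vartheta=V^{-9}$, $J=\lceil V^6\rceil$ and a single scale $s\in[9V,18V]$. Put $\chi_*=\chi[g_*]$. By \eqref{apriori}, \eqref{renorm} and $\int_{|v|\le14V}\nu\,dv\le CV^2\varrho$, and then by Lemma \ref{averaging} with $g^0=0$,
\[
\|g_*\|_1+\sup_t\|g_*(t)\|_1+\|\cT g_*\|_1+\cE_J[g_*]\le V^CA_*^{-1/2},
\]
with $C$ independent of $N$. By (C1) and (C3) we can fix $N\ge10$ so that this quantity is at most $V^{-10}$ and
\begin{equation}\label{top}
\|\cT\chi_*\|_1+|\{\chi_*\ne1\}|+\sup_t|\{\chi_*(t)\ne1\}|\le V^{-10}.
\end{equation}

For all other cutoffs we take $\vartheta=\Lambda^{-4}$, all scales $s\in[V^{-1},V^2]$, and the least $J$ with $2^J\ge A_*^{22}$. Then $J\les1$, and we write $\cE=\cE_J$. For $k=L,L-1,\dots,0$ define
\[
f_k=\Gamma(F/K^k),\qquad o_k=\varpi(1-\chi_k),\qquad g_k=\varpi\chi_kf_k+o_k,
\]
where $\chi_L=1$ and $\chi_k=\chi_*\,\chi[g_{k+1}]$ for $k<L$. Thus $\varpi f_k\le g_k\le\varpi$.

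Let $\beta$ be $\varpi$ times the indicator of $\{F\ge\sqrt K\}\cup\{\chi_*\ne1\}$. We have $g_{k+1}\le o_{k+1}+\beta+K^{-1/2}$ and $K^{-1/2}\ll\vartheta$. Also
\begin{equation}\label{compose}
\omega_s*\omega_{s'}\le C\omega_{4\max(s,s')}.
\end{equation}
Iterating (C1), we find that for $|v|\le2V$
\begin{equation}\label{domination}
\chi_k\ne1\quad\Longrightarrow\quad\chi_*\ne1\ \text{ or }\ \mathcal A\,\omega_s*\beta\ges1 .
\end{equation}
The last inequality holds for one of $\les1$ fixed pairs $(s,\mathcal A)$, where $\mathcal A$ is an average of translations in $x$ of length at most $L$. Consequently, for any Maxwellian $\mu\le1$,
\begin{equation}\label{osmall}
\|o_k(t)\|_1\les K^{-1/2}H(F(t)|\mu)+V^{-10},\qquad\|g_k\|_1\les\eps^{-3}.
\end{equation}

\subsection{The Oscillation Estimate}

The collision frequency will be replaced by the weights
\[
W[g]=\sup_{s}\,s\,(\omega_s*g)^2,\qquad W_k=W[\varpi f_k].
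\]
Note that $W_{k+1}\le W_k\le W[g_k]\le CV$. Separating the cases $s\le|v-v'|$ and $s\ge|v-v'|$ gives
\begin{equation}\label{slow}
W[g](v')\le C\{W[g](v)+|v-v'|\}.
\end{equation}
For $g=g_k$, the scales outside $[V^{-1},V^2]$ contribute a negligible amount to $\|W[g]\|_1$. Hence, for $|h|\le\Lambda$,
\begin{equation}\label{shift}
\big\|\big(W[g](\cdot+h)-2W[g]\big)_+\big\|_1\les\cE[g]+\eps^3 .
\end{equation}
We say that $P$ is \emph{$\lambda$-smooth} if $|\partial_v^iP|\le C_i(\Lambda^C/\lambda)^{|i|}$ for all multi-indices $i$, with $C$ independent of $i$.

\begin{proposition}\label{osc}
Let $0\le k\le L$, let $g$ be $g_k$ or $o_k$, and let $|h|\le\Lambda$. Then:
\begin{itemize}
\item[(a)] $|\cT g|\le e+\sqrt{eW_k}$.
\item[(b)] $\cE[g]\les\cB$.
\item[(c)] $W[g_k](z+h)\les W_k(z)+e$.
\item[(d)] For every $\lambda$ we can write $g=P+R$, with $P$ $\lambda$-smooth and $\lambda\int_{W_k\ge\lambda}|R|^2\les\cB$.
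\item[(e)] $\int W_k|\Delta_hg|^2\les\cB$.
\end{itemize}
\end{proposition}

The collision operator enters the proof through two lemmas.

\begin{lemma}\label{source}\emph{(Collision Frequency Estimate):}
Let $k<L$ and suppose that $\cE[g_{k+1}]\les\cB$. Then
\[
\varpi\chi_k\,\nu f_k/K^k\les e+KW_k .
\]
\end{lemma}

\begin{lemma}\label{smooth}\emph{(Smoothness Estimate):}
For $k\le k'\le L$ and every $\lambda$, we can write $\varpi f_{k'}=P+R$, with $P$ $\lambda$-smooth and $\lambda\int_{W_k\ge\lambda}|R|^2\les\cB$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{osc}]
We use descending induction on $k$. Put $\cB'=\cB+\cE[g_k]+\cE[o_k]$, which is finite. For $k=L$ there is no cutoff, and $\|\cT g_L\|_1$ is negligible for the same reason as $\|\cT g_*\|_1$. In that case (a) and the first inequality of Step 1 are trivial.

\emph{Step 1: the weight.} Let $u_{j,s}$ be the averages of $g_{k+1}$. By (C1), $o_k\les\varpi(1-\chi_*)+\sum u_{j,s}$. By \eqref{compose}, $W[u_{j,s}]\le C\Phi_{2^{-j}}*W[g_{k+1}]$. By \eqref{top}, $W[\varpi(1-\chi_*)]$ is negligible in $L^1$. So (c) at level $k+1$ gives
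\[
W[g_k]\les W_k+e .
\]
With \eqref{shift}, this proves (c) with $\cB'$ in place of $\cB$. Together with \eqref{slow} it implies the following.
\begin{itemize}
\item[(T)] If $|h|\le\Lambda$ and $|v'|\le c\lambda$, the translate of $\{W_k\ge\lambda\}$ by $(h,v')$ lies in $\{W_k\ge\lambda/\Lambda^C\}$, apart from a set of measure $\les\cB'/\lambda$.
\end{itemize}

\emph{Step 2: the source.} By \eqref{renorm} and Lemma \ref{source},
\[
\varpi\chi_k|\cT f_k|\les e+\sqrt{Kd\,W_k},
\]
and $Kd$ is a function $e$. This is the only use of the factor $K$ in $\cB$, so that factor does not accumulate.

It remains to bound $\cT\chi_k$, by \eqref{top} and (C3). By (c) at level $k+1$,
\[
s\les W_{k+1}+e\qquad\text{on }\{u_{j,s}\ge\vartheta\}.
\]
This takes care of $c_{0,s}=\sqrt s\,(c_{0,s}/\sqrt s)$, and the other $c_{j,s}$ are functions $e$. By \eqref{slow} and (c),
\[
\Phi_{2^{-j}}*\omega_s*W_{k+1}\les W_{k+1}+s+e .
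\]
Hence (a) at level $k+1$ and the Cauchy--Schwarz inequality bound $\Phi_{2^{-j}}*\omega_s*|\cT g_{k+1}|$ by $e+\sqrt{eW_{k+1}}$ on $\{u_{j,s}\ge\vartheta\}$. This proves (a).

\emph{Step 3: smoothness.} We show that $g_{k'}$ and $o_{k'}$ satisfy (d), with the fixed weight $W_k$ and with $\cB'$ in place of $\cB$, for $k'=L,\dots,k$. For $k'=L$ this is Lemma \ref{smooth}. For smaller $k'$, decompose $g_{k'+1}=P+R$ at the scale $\lambda/\Lambda^C$ of (T). Make the following replacements in the formulas for $g_{k'}$ and $o_{k'}$:
\begin{itemize}
\item replace $\chi_*$ by $1$, and $\varpi f_{k'}$ by its smooth part;
\item for $s\le c\lambda$, replace $u_{j,s}$ by $\Phi_{2^{-j}}*\omega_s*P$.
\end{itemize}
The remaining $u_{j,s}$ are already $\lambda$-smooth, and we may assume $\lambda\le CV$. There are $\les1$ factors, so the new function is $\lambda$-smooth. The error is
\[
\les\varpi(1-\chi_*)+|\text{remainder of }\varpi f_{k'}|+\sum_{j,\ s\le c\lambda}\Phi_{2^{-j}}*\omega_s*|R| .
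\]
Since $R$ is bounded, (T) gives the required estimate.

\emph{Step 4: weighted differences.} Let $\cK$ be either the Dirac mass or a kernel from Lemma \ref{averaging} with $r\ge2^{-J}$. We claim that
\begin{equation}\label{weighted}
\int W_k\,|\cK*\Delta_hg|^2\les\cB'.
\end{equation}
The region $W_k\le V^{-1/2}$ is negligible by \eqref{osmall}. Consider the region $\lambda\le W_k<2\lambda$ for larger $\lambda$, and let $s'\approx\lambda/\Lambda^{C'}$ with $C'$ large. Split the symbol of $\cK$ using $\omega(s'\eta)$ and $1-\omega(s'\eta)$. The first part contributes at most
\[
C\lambda\int\|\Delta_hg\|_{(s')}^2dz\les\cE[g].
\]
The second part is a kernel $\cK'$ with all moments zero, and $\int|v|^i|\cK'|\le C_i(\log V)s'^i$ for every $i\ge0$. Write $g=P+R$ as in Step 3, at the scale $\lambda/\Lambda^C$. By Taylor's formula, $\cK'*P=O(\eps^\infty)$. The mass of $\cK'$ outside $|v|\le c\lambda$ is also $O(\eps^\infty)$. The remaining part of $\cK'*\Delta_hR$ is estimated by (T) and Step 3. Summing over the $\les1$ values of $\lambda$ proves \eqref{weighted}.

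\emph{Step 5: conclusion.} Apply Lemma \ref{averaging}, with $g^0=\varpi\mu^0/K^k$ for $g_k$ and $g^0=0$ for $o_k$. The last two terms there are $\les\cB$ by \eqref{apriori} and \eqref{osmall}. Translations $|h'|>\Lambda$ contribute $O(\eps^\infty)$ to $\Psi$. By (a) and \eqref{weighted},
\[
\|\Psi\,\cT g\|_1\les\cB+\cB^{1/2}\Big(\int W_k|\Psi|^2\Big)^{1/2}\les\cB+\sqrt{\cB\cB'}.
\]
Therefore $\cB'\les\cB$. This gives (b)--(e).
\end{proof}

\subsection{Local Fit by Maxwellians}

For $0\le G\in L^1(\R^3)$ let $I(G)=\iiint(\sqrt{G'G'_*}-\sqrt{GG_*})^2dn\,dv_*\,dv$.

\begin{lemma}\label{fit}
There is an absolute constant $C$ such that, for every nonzero $G$, some Maxwellian $M$ satisfies $\|M\|_1\le\|G\|_1$ and
$\|G\|_1\|\sqrt G-\sqrt M\|_2^2\le C\,I(G)$.
\end{lemma}

\begin{proof}
Let $M$ minimize $\|\sqrt G-\sqrt M\|_2$. A minimizer exists because normalized Gaussians tend weakly to zero in $L^2$ as their parameters leave compact sets. It satisfies $\|M\|_1\le\|G\|_1$.

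If the inequality fails, there are probability densities $G_j$ with $I(G_j)<\frac1j\|\sqrt{G_j}-\sqrt{M_j}\|_2^2$. By translation and dilation we arrange that
\[
\int_{B(0,1)}G_j=\sup_w\int_{B(w,1)}G_j=\tfrac12 .
\]
Let $(v,v_*)$ have law $G_j\otimes G_j$, and let $n$ be uniform. Since $I(G_j)\to0$, the laws of $(v,v_*)$ and $(v',v'_*)$ differ by $o(1)$ in total variation. Given $(v,v_*)$, the point $v'$ is uniform on a sphere of diameter $|v'-v'_*|$. So the event $\{|v'|\le1,\ |v'_*|\ge R\}$ has probability $O(R^{-2})$. Therefore $(G_j)$ is tight. A subsequence converges weakly to a probability measure $G_\infty$, which is not a Dirac mass.

A collision can also be described as the exchange of the components of $v$ and $v_*$ along a unit vector $l$. Then $dn$ becomes a multiple of $|l\cdot(v-v_*)|\,|v-v_*|^{-1}dl$. Directions $l$ nearly orthogonal to $v-v_*$ have small measure. Thus, along a subsequence and for almost every $l$, this exchange changes $G_j\otimes G_j$ by $o(1)$ in $L^1$. Integrating out $v_*$ shows that $G_j$ is $L^1$-close to the product of its marginals on $\R l$ and $l^\perp$. Hence the coordinates of $G_\infty$ are independent in every orthonormal frame. By the Kac--Bernstein theorem \cite[III.4]{Fel}, which says that independent variables with independent sum and difference are Gaussian with equal variances, $G_\infty$ is a Maxwellian.

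Given $(v,v_*)$, the variable $v'\cdot l$ is uniform on an interval of length $|v-v_*|$. As $G_\infty$ has no atoms, the one-dimensional marginals of $G_j$ are relatively compact in $L^1$. In almost every frame, $G_j$ is $L^1$-close to the product of three such marginals. So $G_j\to G_\infty$ in $L^1$.

Now translate, dilate and multiply by a constant so that $M_j=\mu^0$. Then $\phi_j=\sqrt{G_j}-\sqrt{\mu^0}$ tends to $0$ in $L^2$, and it is orthogonal to $(1,v,|v|^2)\sqrt{\mu^0}$ by minimality. The spectral gap of the linearized collision operator with constant kernel \cite{CIP} gives
\[
I(G_j)^{1/2}\ge c\|\phi_j\|_2-C\|\phi_j\|_2^2,
\]
a contradiction.
\end{proof}

A \emph{lattice ball} of scale $s\in[V^{-3},V^3]$ is a ball $\bb=B(w,4s)$ with $w\in s\mathbf Z^3$. Apply Lemma \ref{fit} to $G=F\exp(-|v-w|^2/s^2)$, choosing $M$ measurably in $z$. Put
\[
m_\bb=\|G\|_1,\qquad E_\bb=M\exp(|v-w|^2/s^2),\qquad\phi_\bb=\sqrt F-\sqrt{E_\bb}.
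\]
Let $d_\bb(z)$ be the integral defining $\int d\,dv$, with the extra factor $\exp\{-(|v-w|^2+|v_*-w|^2)/2s^2\}$. Collisions preserve $|v-w|^2+|v_*-w|^2$, so \eqref{gamma} gives
\begin{equation}\label{localfit}
m_\bb\int_\bb\phi_\bb^2\les s^2d_\bb,\qquad\int_\bb(F+E_\bb)\le Cm_\bb .
\end{equation}
Summing over the balls of one scale, $\sum m_\bb\le C\varrho$ and $\sum d_\bb\le C\int d\,dv$. Note that $\log E_\bb$ is a linear combination of $1$, $v$ and $|v|^2$. For $A\ge1$ we will use
\begin{equation}\label{compare}
\Gamma(F/A)\le2\Gamma(E_\bb/A)+2\phi_\bb^2/A,\qquad
|\Gamma(F/A)-\Gamma(E_\bb/A)|\le C|\phi_\bb|/\sqrt A .
\end{equation}
Finally, set $\varrho_*=A_*^{11}$. The set $\{z:\varrho>\varrho_*\}$ has measure at most $V/\varrho_*$.

\subsection{Collision Frequency Estimate}

\begin{proof}[Proof of Lemma \ref{source}]
Let $A=K^k$ and $|v|\le2V$. Note that $f_k/A\le\min(F,1)$. Relative velocities below $2/V$ contribute at most $CV^{-3-\gamma}\varrho$ to $\int\nu\,dv$. Those above $5V$ contribute at most $CV^{1+\gamma}\int|v|^2F\,dv$. Both are negligible after integration in $z$. By \eqref{gamma} we may therefore replace $\nu$ by
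\[
\nu_0=\iint_{2/V\le|v-v_*|\le5V}|v-v_*|^{-2}F_*\,dn\,dv_*\le CV^2\varrho .
\]

\textbf{CASE 1:} $\varrho>\varrho_*$. We show that $\chi_*\nu_0f_k/A$ is a function $e$. Let $X(z)=\{|v|\le7V:F\ge A_*\}$, and let $J_*=\lceil V^6\rceil$. By (C2), $\chi_*\ne0$ implies $|X|\le CV^{-6}$, except on a set of measure at most $2^{-J_*}V^C$. The exceptional set is negligible for $\nu_0$, by \eqref{apriori} and the inequality
\[
\varrho\le\exp(J_*/2)+2J_*^{-1}\varrho\log^+\!\varrho .
\]
Collisions with $F_*\le A_*^{10}$ contribute at most $CV^5A_*^{10}/\varrho_*$. Those with $F\le A_*^{-2}$ contribute at most $CV^2A_*^{-2}$. For fixed $v_*$ and $n$, the map $v\mapsto v'$ satisfies
\[
|v-v_*|^{-2}dv=4|v'-v_*|^{-2}dv',
\]
and the same holds for $v'_*$. So collisions with $v'$ or $v'_*$ in $X$ contribute at most $C\int\varrho|X|^{1/3}dz$, integrated over points where $|X|\le CV^{-6}$. All of these are negligible.

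In the remaining collisions $F'F'_*\le A_*^2\le FF_*/4$. Hence $FF_*\le4(\sqrt{F'F'_*}-\sqrt{FF_*})^2$, and their contribution is $\les d$.

\textbf{CASE 2:} $\varrho\le\varrho_*$. Split $\nu_0$ into the ranges $s\le|v-v_*|\le2s$, with $V^{-1}\le s\le5V$. Split the values of $v$ into cubes of side $s$ centered at the points of $s\mathbf Z^3$. Then $v$ and $v_*$ lie in a lattice ball $\bb$. Use \eqref{compare} and $F_*\le2E_\bb(v_*)+2\phi_\bb^2(v_*)$. By \eqref{localfit}, the terms containing $\phi_\bb$ have integral $\les d_\bb$. We are left with
\[
N_\bb(v)=\frac{\Gamma(E_\bb(v)/A)}{As^2}\int_{\bb\cap\{|v_*-v|\ge s\}}E_\bb(v_*)\,dv_*\le Cs\,a\min(a,1),\qquad a=\sup_\bb E_\bb/A .
\]
If $\bb\cap\{E_\bb\ge V^{-3}\}$ has diameter less than $s$, then $\int_\bb N_\bb\le CV^{-3}s\,m_\bb$. The sum of these terms is negligible.

Otherwise the Maxwellian $M$ defining $E_\bb$, which has mass at most $\varrho_*$, exceeds $cV^{-3}$ at two points a distance at least $s/2$ apart. Its width $\varsigma$ is then at least $cs/\sqrt{\log V}$, and its center is within $C\varsigma\sqrt{\log V}$ of these points. So $|\nabla\log E_\bb|\le Cs^{-1}\log V$ on $\bb$. Hence $E_\bb\ge Aa/2$ on a ball $\bb'\subset\bb$ of radius $s/\Lambda$, and $m_\bb\ges Aas^3$.

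If $F<Aa/8$ on half of $\bb'$, then $\int_\bb\phi_\bb^2\ges Aas^3$. By \eqref{localfit}, $\int_\bb N_\bb\le Ca^2s^4\les d_\bb$. We may therefore assume that $F\ge Aa/8$ on half of $\bb'$. If $\bb'$ meets $\{|v|>V\}$, then
\[
\int_\bb N_\bb\le Cas^4\les V^{-1}\int_\bb|v|^2F\,dv,
\]
and the sum is again negligible. So assume that $\varpi=1$ on $\bb'$.

If $a\le K$, then $\omega_{8s}*(\varpi f_k)\ges\min(a,1)$ on $\bb$, and so $N_\bb\les KW_k$.

If $a>K$, then $g_{k+1}\ge f_{k+1}\ge\frac18$ on half of $\bb'$. Thus $\omega_{8s}*g_{k+1}\ge c\Lambda^{-3}\ge4\vartheta$ on $\bb$. By (C2), $\chi_k$ vanishes at such points, except on a set of measure $\les2^{-J}V\cB$. Since $\nu_0\le CV^2\varrho_*$ and $2^{-J}\le\varrho_*^{-2}$, this set is negligible.

There are $\les1$ scales $s$, so the lemma follows.
\end{proof}

\subsection{Smoothness Estimate}

\begin{proof}[Proof of Lemma \ref{smooth}]
We take $P=0$ if $\lambda\le V^{-1}$, if $\lambda\ge CV$, or at points where $\varrho>\varrho_*$. The corresponding errors are negligible.

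In the remaining situation, call a lattice ball of scale $s\le V^2$ \emph{heavy} if $a=s^{-3}\int_\bb f_k$ satisfies $sa^2\ge c\lambda$. Then $s\ge c\lambda$ and $m_\bb\ge cK^kas^3$. By the definition of $W_k$, any cube of side $2\lambda$ that meets $\{W_k\ge\lambda\}$ lies in a heavy ball. We will find, on each heavy ball, a $\lambda$-smooth function $P_\bb$ with
\begin{equation}\label{heavy}
\lambda\int_\bb|f_{k'}-P_\bb|^2\les d_\bb .
\end{equation}
Gluing these by a partition of unity at scale $\lambda$ and multiplying by $\varpi$ then proves the lemma.

If $\int_\bb\phi_\bb^2\ge\frac14K^kas^3$, then \eqref{localfit} gives $\lambda s^3\le Ca^2s^4\les d_\bb$. We take $P_\bb=0$.

Otherwise take $P_\bb=\Gamma(E_\bb/K^{k'})$. By \eqref{localfit} and \eqref{compare}, the left side of \eqref{heavy} is $\les sa^2\cdot s^2d_\bb/(as^3)\les d_\bb$. Also
\[
\int_\bb\Gamma(E_\bb/K^k)\ge\tfrac14as^3\ge c\lambda^3 .
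\]
If $\varsigma$ is the width of the Maxwellian $M$ defining $E_\bb$, the left side is at most $C\varsigma^3\log^{3/2}(2+\varrho_*\varsigma^{-3})$. Hence $\varsigma\ge\lambda/\Lambda$, and $\sup M\le V^C$. With $y$ the distance to the center of $M$ divided by $\varsigma$, on $\bb$ we have
\[
|\partial_v^iP_\bb|\le C_i\min\{1,V^C\exp(-y^2/2)\}\big(\langle y\rangle/\varsigma+1/s\big)^{|i|}.
\]
So $P_\bb$ is $\lambda$-smooth.
\end{proof}

\section{Local Entropy Balance}

In this section we prove Theorem \ref{thm-balance}. Write $g=g_0$, $o=o_0$, $f=\Gamma(F)$, $W=W_0$ and
\[
p=\Lambda^{20}o+C_1(g-\tfrac14)_+^2,
\]
where the constant $C_1$ is fixed in the proof of Lemma \ref{windows}. Bars denote convolution with $\Phi$. Both $g$ and $p$ satisfy (a) and (e) of Proposition \ref{osc}.

\subsection{Velocity Windows}

A \emph{chart} is a pair $\ba=(w,s)$ with $w\in s\mathbf Z^3$. Choose $0\le\pi\in C_c^\infty(\R^3\times(0,\infty))$ so that the functions $\pi_\ba(\fu,T)=\pi((\fu-w)/s,T/s^2)$ sum to $1$ over all charts. We use only the charts with
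\begin{equation}\label{range}
V^{-1/2}\le s\le V^{1/2},\qquad|w|\le V^{1/2}.
\end{equation}
Put $\bB_j=B(w,\Lambda^js)$ and $\varpi_\ba=\omega((v-w)/\Lambda s)$. Let $M_\ba(z)$ be the Maxwellian with the same mass, momentum and energy as $\varpi_\ba\bar g$. Denote its parameters by $U_\ba=(\rho_\ba,\fu_\ba,T_\ba)$ and its specific entropy by $S_\ba$. Fix $Z\in C_c^\infty(-\frac12,\frac12)$ with $Z(S)=S$ near $0$, and define
\[
y_\ba=s^{-3}\int\varpi_\ba\bar p\,dv,\qquad
\cS_\ba=\pi_\ba(\fu_\ba,T_\ba)\,\rho_\ba Z(S_\ba)\,\zeta(y_\ba),\qquad
\cS=\sum_\ba\cS_\ba .
\]
The chart is \emph{active} at $z$ if $(\fu_\ba,T_\ba)\in\operatorname{supp}\pi_\ba$, $|S_\ba|\le\frac12$ and $y_\ba\le1$. Let $\mathcal Z_\ba$ be the set of such $z$. For an active chart, $M_\ba\le0.11$ and
\begin{equation}\label{active}
cs^3\le\int\varpi_\ba\bar g\le Cs^3,\qquad
\int\varpi_\ba|v-w|^2\bar g\le Cs^5,\qquad
\int\varpi_\ba\bar o\le\Lambda^{-20}s^3 .
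\end{equation}
In particular, half of the mass of $\varpi_\ba\bar g$ lies in $B(w,Cs)$. Note also that $0\le g-f\le o$ on the windows.

Fix a time, and let $\mu$ be as in Theorem \ref{thm-balance}. Let $h(F|\mu)=\int(F\log(F/\mu)-F+\mu)\,dv$. Separating the cases $F\le\sqrt\mu$ and $F\ge\sqrt\mu$ gives
\begin{equation}\label{elementary}
\int\langle v\rangle^2\Big\{(f-\mu)^2+F\,\one_{\{F\ge1/2\}\cup\{|v|\ge\sqrt\Lambda\}}\Big\}dv\le C\{h(F|\mu)+\eps^3\}.
\end{equation}
In the same way, $\int\langle v\rangle^2|F-\mu|\,dv\le C\{h(F|\mu)+h(F|\mu)^{1/2}\}$. Define
\[
\hh(x)=\int\Phi(x-x')\,h(F(x')|\mu(x))\,dx'+\Lambda^{25}\int\bar o\,dv+\eps^3 .
\]
The parameters of $\mu$ change by $O(\eps)$ over a unit distance. So the last inequality gives $h(F(x')|\mu(x))\le2h(F(x')|\mu(x'))+C\eps^2$. With \eqref{osmall} we obtain
\begin{equation}\label{hbound}
\|\hh\|_{L^1_x}\le C\{H(F|\mu)+\eps^2\}.
\end{equation}
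Call a chart \emph{central} if $|w|+s+1/s\le C_2$, where $C_2$ is a large constant.

\begin{lemma}\label{count}\emph{(Counting Estimate):}
At every point, the sum of $s^3(1+s+|w|)^2$ over the active charts that are not central is at most $C\hh$. Consequently
\begin{equation}\label{total}
\sum_\ba s^3(1+s+|w|)^2|\mathcal Z_\ba|\le C\tau/\eps .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\omega(\cdot/R)-\frac18\omega(\cdot/2R)$, which has mean zero, and let $\psi_\ba=\psi((v-w)/s)$. If the constant $R$ is large, \eqref{active} gives $\int\psi_\ba\bar f\ge cs^3$ for every active chart. On the other hand, $s^{-3}\int\psi_\ba\mu\to0$ as $|w|+s+1/s\to\infty$, uniformly in $\mu$. Since $\langle v\rangle^2$ is an $A_2$ weight on $\R^3$, the weighted Littlewood--Paley inequality (see \cite{Kur}) gives
\[
\sum_\ba s^{-3}(1+s+|w|)^2\Big|\int\psi_\ba(\bar f-\mu)\Big|^2\le C\int\langle v\rangle^2(\bar f-\mu)^2 .
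\]
The right side is at most $C\hh$ by \eqref{elementary}. Taking $\mu=\mu^0$ and integrating proves \eqref{total}.
\end{proof}

\subsection{Estimates on Active Windows}

A family of functions $X_\ba(z,h)$ is \emph{admissible} if, for every fixed $R$,
\[
\sup_{|h|\le R}\ \sum_\ba s^4\int_{\mathcal Z_\ba}|X_\ba(z,h)|\,dz\les\cB .
\]
Sums, multiples by $\Lambda^C$ and averages in $h$ of admissible families are admissible, and so are terms of size $O(\eps^\infty)$. The symbol $X_\ba$ will denote any admissible family. In the next lemma and its proof, $F,g,p,W$ and quantities derived from them are evaluated at $z+h$. The functions $\bar g$, $\bar p$ and $M_\ba$ are evaluated at $z$.

\begin{lemma}\label{windows}\emph{(Equilibrium Estimate):}
Let $\psi=(1,(v-w)/s,|v-w|^2/s^2)$. The following families are admissible:
\begin{gather}
s^{-3}\int_{\bB_2}\big\{p+|g-M_\ba|^2+g\,\one_{|v-w|\ge\sqrt\Lambda s}\big\}dv,\label{adm1}\\
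s^{-4}\int_{\bB_2}|\cT p|\,dv,\qquad s^{-4}\int\psi\,\varpi_\ba\,\cT g\,dv.\label{adm2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: oscillations.} For fixed $j$, each velocity lies in $\les1$ of the balls $\bB_j$. Hence $s^{-4}\int_{\bB_j}e$ is admissible. So is $s^{-4}d_\bb$, if $\bb$ is a lattice ball containing $w$ with scale between $s$ and $\Lambda^js$. The indicator of $\varrho>\varrho_*$ is admissible too.

By \eqref{active}, $\Phi*W[g](z)\ges s$ on $\bB_2$. Thus $s\les W+e$ there, by Proposition \ref{osc}(c). Part (e) of that proposition now gives
\begin{equation}\label{oscadm}
s^{-3}\int_{\bB_2}\big(|g-\bar g|^2+|p-\bar p|^2\big)dv=X_\ba .
\end{equation}

\emph{Step 2: the weight is not too large.} We claim that, for a large fixed $j_1$,
\begin{equation}\label{hot}
s^{-4}\int_{\bB_2}W\,\one_{W\ge\Lambda^{j_1}s}\,dv=X_\ba .
\end{equation}
By Proposition \ref{osc}(c), it suffices to take $h=0$ and then increase $j_1$. Suppose that $\lambda\le W<2\lambda$ at some point of $\bB_2$, with $\lambda\ge\frac12\Lambda^{j_1}s$. By \eqref{slow}, $W\ge c\lambda$ on all of $\bB_2$. Write $g=P+R$ as in Proposition \ref{osc}(d), at the scale $\lambda/\Lambda^C$. By (T), $\lambda\one_{W\ge c\lambda}\Phi*|R|^2$ is a function $e$.

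If $j_1$ is large, $\bar P$ varies by less than $1/\Lambda$ on $\bB_1$. But the average of $\bar g$ is at least $c$ on $B(w,Cs)$, and at most $C\Lambda^{-3}$ on $\bB_1$. Hence $\int_{\bB_1}\Phi*|R|^2\ge cs^3$, and so $\lambda|\bB_2|\les\int_{\bB_1}e$. Summing over $\lambda$ proves \eqref{hot}.

Combining \eqref{hot} with Proposition \ref{osc}(a), we obtain for any set $X\subset\bB_2$
\begin{equation}\label{onsets}
\int_X(|\cT g|+|\cT p|)\,dv\les s|X|+s^4X_\ba .
\end{equation}
Next consider \eqref{domination} at a point of $\bB_2$, and call its scale $s'$. Since $W[\beta]\le CW+e$, the inequality $\mathcal A\,\omega_{s'}*\beta\ges1$ implies $s'\les\mathcal AW+e$. For a large fixed $j_2\ge2$, \eqref{hot} shows that the points with $s'\ge\Lambda^{j_2}s$ occupy a volume $s^3X_\ba$. For the other scales we use Chebyshev's inequality. This yields
\begin{equation}\label{cutset}
|\bB_2\cap\{\chi_0\ne1\}|\les\sum_{\mathcal A}\mathcal A\,\big|\bB_{j_2+1}\cap\{F\ge\sqrt K\}\big|+s^3X_\ba .
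\end{equation}

\emph{Step 3: identification of the Maxwellian.} Let $\bb\supset\bB_{j_2+1}$ be a lattice ball of scale $\les s$, and put $E=E_\bb$ and $\phi=\phi_\bb$. Call $(z,h)$ \emph{good} if $\varrho\le\varrho_*$ and both $s^{-4}d_\bb$ and the left side of \eqref{oscadm} are at most $\Lambda^{-j_3}$, with $j_3$ large and fixed. The indicator of the other pairs is admissible. By \eqref{onsets}, those pairs make an admissible contribution to \eqref{adm1} and \eqref{adm2}.

At a good pair, $\int\varpi_\ba p\le2s^3$. So $f$ is close to $\bar g$ on the window, and $m_\bb\ge cs^3$. By \eqref{localfit},
\begin{equation}\label{phi}
\int_\bb\phi^2\les d_\bb/s=s^3X_\ba .
\end{equation}
If $j_3$ is large, \eqref{compare} then gives
\begin{equation}\label{shape}
\int\varpi_\ba|\Gamma(E)-\bar g|\le\Lambda^{-10}s^3,\qquad
C_1\int\varpi_\ba(\Gamma(E)-\tfrac14)_+^2\le3s^3 .
\end{equation}

By \eqref{active} and \eqref{shape}, for a small constant $c$ the set $\{E\ge c\}$ fills a volume at least $c's^3$ of $B(w,Cs)$. The set $\{E\ge c/2\}$ fills a volume at most $Cs^3$ of $\bB_1$. Recall that $\log E$ is a combination of $1,v,|v|^2$. If it were convex, $\{E\ge c\}$ would contain a half-space meeting $B(w,Cs)$, which is impossible. So $E$ is a Maxwellian, and the two sets are concentric balls of radius comparable to $s$. Its center lies in $B(w,Cs)$ and its width is at most $Cs$.

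If $\sup E\ge\frac12$, then $\{E\ge\frac13\}$ is also a ball of radius comparable to $s$, with constants independent of $C_1$. We fix $C_1$ so large that this contradicts \eqref{shape}. Hence $\Gamma(E)=E$, and $E=O(\eps^\infty)$ outside $B(w,\sqrt\Lambda s)$. The moments $s^{-3}\int\psi E$ and $s^{-3}\int\psi M_\ba$ then differ by $O(1/\Lambda)$. In particular $E\le\frac18$, and the width of $E$ is comparable to $s$.

It follows from \eqref{phi} that $|\bb\cap\{F\ge\frac14\}|=s^3X_\ba$ at good pairs. The same is trivially true at the other pairs. By \eqref{cutset}, the set
\[
X=\bB_2\cap\big(\{\chi_0\ne1\}\cup\{F\ge\tfrac14\}\big)
\]
has measure $s^3X_\ba$. On $\bB_2\setminus X$ we have $g=F$ and $p=0$, and almost everywhere $\cT g=\mathcal Q$ and $\cT p=0$.

Thus \eqref{phi} proves \eqref{adm1} with $E$ in place of $M_\ba$, at good pairs. With \eqref{oscadm} it follows that $s^{-3}\int_{\bB_2}|\bar g-E|^2$ is admissible there. A Maxwellian depends smoothly on its moments, so the same is true of $s^{-3}\int_{\bB_2}|M_\ba-E|^2$. This proves \eqref{adm1}. The first family in \eqref{adm2} is admissible by \eqref{onsets}.

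\emph{Step 4: the collision defect.} Let $\varkappa=\varpi_\ba(1-\one_X)$. By \eqref{onsets}, it remains to estimate $\int\psi\varkappa\,\mathcal Q\,dv$ at good pairs. The gain and loss terms are integrable here, because $F\le\frac14$ where $\varkappa\ne0$. So we can use the symmetrized weak form of $\mathcal Q$. A collision contributes only if $\varkappa\ne0$ at one of its four velocities and $\varkappa\ne1$ at one of them. Denote the second condition by $\mathcal C$. Since
$|F'F'_*-FF_*|\le2(\sqrt{F'F'_*}-\sqrt{FF_*})^2+FF_*$,
symmetry gives
\[
\Big|\int\psi\varkappa\,\mathcal Q\,dv\Big|\les\int_{\bB_2}d\,dv+\iiint B\,FF_*\,\one_{\varkappa(v)\ne0}\,\one_{\mathcal C}\,dn\,dv_*\,dv .
\]

For $v_*\in\bb$, use $F\le2E+2\phi^2$ and $F(v)\le\frac14$. The terms containing $\phi$ are $\les s\int_\bb\phi^2$. Since $EE_*=E'E'_*$, the remaining term is $\les s\int E\,\one_{\varkappa\ne1}\le s|X|+O(\eps^\infty)$. Both are of the form $s^4X_\ba$.

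For $v_*\notin\bb$, consider the annuli $s'\le|v_*-w|\le2s'$ with $s'\ge\Lambda^2s$. Those with $s'\ge V$ are negligible by the energy bound, even after summing over all charts. For $s'\le V$, let $\bb'$ be a lattice ball of scale $s'$ containing the annulus. The contribution of the annulus is
\begin{equation}\label{annulus}
\les s^3s'^{-2}\int_{\text{annulus}}F .
\end{equation}
We sum this over the charts that are good at $(z,h)$ and lead to the same $\bb'$.

If $\int_{\bB_2}\phi_{\bb'}^2\ge\Lambda^{-j_3}s^3$, then \eqref{annulus} is $\les s'^{-2}m_{\bb'}\int_{\bB_2}\phi_{\bb'}^2$. The sum of these terms is $\les d_{\bb'}$, by \eqref{localfit} and the bounded overlap.

Otherwise $E_{\bb'}$ also satisfies \eqref{shape}. By Step 3 it is a Maxwellian of width comparable to $s$, centered in $B(w,Cs)$. For a given $\bb'$ this can happen for only a bounded number of charts. For these, $s^3\le Cm_{\bb'}$, and the mass of the annulus is at most $2\int_{\bb'}\phi_{\bb'}^2+O(\eps^\infty)$. So the sum is again $\les d_{\bb'}+O(\eps^\infty)$. Summing over $\bb'$ completes the proof.
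\end{proof}

\subsection{Proof of Theorem \ref{thm-balance}}

\begin{proof}
\emph{Step 1: one chart.} With $\psi$ as in Lemma \ref{windows}, put
\[
\mathbf m=s^{-3}\int\psi\,\varpi_\ba\bar g\,dv,\qquad
\mathbf j=s^{-3}\int\frac{v-w}s\,\psi\,\varpi_\ba\bar g\,dv .
\]
Let $\mathbf j_E(\mathbf m)$ be the corresponding flux of $M_\ba$, and let $\mathbf k=\mathbf j-\mathbf j_E(\mathbf m)$. Then
\[
(\partial_t+w\cdot\nabla)\mathbf m+s\dv\mathbf j_E(\mathbf m)=s(\mathbf r-\dv\mathbf k),\qquad
\mathbf r=s^{-4}\Phi*\int\psi\,\varpi_\ba\cT g\,dv .
\]
The left side is the Euler operator. By Lemma \ref{windows}, the quantities
\[
|\mathbf k|^2,\quad|\nabla\mathbf m|^2,\quad|\mathbf r|,\quad y_\ba,\quad|\nabla y_\ba|,\quad s^{-1}|(\partial_t+w\cdot\nabla)y_\ba|
\]
are admissible. Also $|\mathbf k|+|\nabla\mathbf m|\les1$ on $\mathcal Z_\ba$.

Write $\cS_\ba=s^3\Theta(\mathbf m)\zeta_\ba$, where $\zeta_\ba=\zeta(y_\ba)$ and $\Theta$ is a fixed smooth function with compact support. Along Euler flows $\rho Z(S)$ is conserved, while $\fu$ and $T$ have material derivatives $-\rho^{-1}\nabla(\rho T)$ and $-\frac23T\dv\fu$. For a field $Y=(\rho,\fu,T)$, define
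\[
\ell_\ba[Y]=-\rho Z(S)\Big\{\nabla_\fu\pi_\ba\cdot\frac{\nabla(\rho T)}\rho+\frac23T\,\partial_T\pi_\ba\,\dv\fu\Big\}.
\]
The chain rule gives
\begin{equation}\label{onechart}
\partial_t\cS_\ba+\dv\big(\fu_\ba\cS_\ba+s^4\zeta_\ba D\Theta(\mathbf m)\mathbf k\big)=\zeta_\ba\,\ell_\ba[U_\ba]+s^4X_\ba\one_{\mathcal Z_\ba}.
\end{equation}
Indeed, apart from the derivatives of $y_\ba$, the remainder consists of $\zeta_\ba D\Theta\,\mathbf r$ and $\nabla(\zeta_\ba D\Theta)\cdot\mathbf k$. Let $\cJ$ be the sum of the fluxes in \eqref{onechart}, and let $\mathcal R$ be the sum of the right sides.

\emph{Step 2: cancellation of the linear terms.} For a fixed field $Y$, summing over all charts gives $\sum\pi_\ba(Y)=1$ and $\sum\ell_\ba[Y]=0$. Set $\zeta_\ba=0$ for charts outside \eqref{range}. Then
\[
\sum_\ba\zeta_\ba\ell_\ba[U_\ba]=\sum_{\ba,\ba'}\Big\{\zeta_\ba\,\pi_{\ba'}(U_\ba)\,\ell_\ba[U_\ba]-\zeta_{\ba'}\,\pi_{\ba'}(U_{\ba'})\,\ell_\ba[U_{\ba'}]\Big\}.
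\]
A term is nonzero only if the supports of $\pi_\ba$ and $\pi_{\ba'}$ meet and one of the two charts is active. Each chart has boundedly many such neighbors.

Suppose that both charts satisfy \eqref{range} and that, say, $\ba$ is active. The function $\varpi_\ba-\varpi_{\ba'}$ is supported in $\bB_2\setminus B(w,\sqrt\Lambda s)$. By \eqref{adm1}, the normalized moments of the two windows differ by an admissible quantity, and so do their gradients. Also $y_\ba$ and $y_{\ba'}$ are admissible. Hence the term is $s^4X_\ba$.

If one chart violates \eqref{range}, then the active one has $s\le CV^{-1/2}$ or $s+|w|\ge cV^{1/2}$. The term is $\les s^4$, and the total of such terms is $\les V^{-1/2}\tau/\eps$ by \eqref{total}. This is negligible. Therefore $\int|\mathcal R|\,dz\les\cB$.

Now return to the original variables. Both derivatives in \eqref{onechart} gain a factor $1/\eps$, and the original space-time measure is $\eps\,dz$. So the $L^1$ norm of the right side is unchanged, and it is at most $C\eps^{-\kappa}\delta^2$. Let $\mathcal I(t)$ be a large constant times the $L^1_x$ norm of $\sum s^4|\mathbf k|\one_{\mathcal Z_\ba}$. By the Cauchy--Schwarz inequality and \eqref{total},
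\[
\int_0^\tau\mathcal I\,dt\les\eps\sqrt{\cB}\sqrt{\tau/\eps}.
\]
This proves \eqref{balance}.

\emph{Step 3: identification.} By Lemma \ref{count}, the charts that are not central contribute $O(\hh)$ to $\cS$ and to $\sum\fu_\ba\cS_\ba$. The terms of $\cJ$ containing $\mathbf k$ are covered by $\mathcal I$. Let $c_1>0$ be a small constant.

Where $\hh\ge c_1$, the central charts contribute $O(1)$ and $\int\langle v\rangle^2\bar F\le C\hh$. So all other terms in \eqref{ident1} and \eqref{ident2} are $O(\hh)$.

Where $\hh<c_1$, the vector $U$ differs from the moments of $\mu$ by $O(\sqrt\hh)$. For a central chart, \eqref{elementary} shows that $y_\ba\le C\hh\le\frac12$. It also shows that the moments of $\varpi_\ba\bar g$ of order at most two differ from those of $\bar F$ by $O(\hh)$. If $c_0$ and $c_1$ are small, the central $\pi_\ba$ sum to $1$ near $U$, and $Z(S)=S$ there. Hence
\[
\cS=\mathsf S(U)+O(\hh),\qquad\sum\fu_\ba\cS_\ba=\mathsf J(U)+O(\hh).
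\]
Some central chart is active, and for it
\[
\int v\otimes v\,\bar F\,dv=\Pi(U)+O(\hh+|\mathbf k|).
\]
Replacing $\mathsf S,\mathsf J,\Pi$ by their Taylor polynomials costs $O(\hh)$. Now \eqref{ident1} and \eqref{ident2} follow from \eqref{hbound}.
\end{proof}

\section{Compressible Euler and Acoustic Limits}

We now use the original variables, and write $\bar\varrho=\int\bar F\,dv$ and $\bar j=\int v\bar F\,dv$. These satisfy the mollified form of \eqref{conservation}.

\subsection{Proof of Theorem \ref{thm-euler}}

\begin{proof}
Apply Theorem \ref{thm-balance} on the time interval $[0,\max(1,\tau/\delta)]$. Write $H(t)=H(F(t)|\mu(t))$, and put $q=\frac52(T-1)-TS-\frac12|\fu|^2$. The energy density, as a function of $(\rho,\rho\fu,\rho S)$, has gradient $(q+\frac52,\fu,T)$. A direct computation from this gives
\[
\int\log\frac\mu{\mu^0}\,(\bar F-\mu)\,dv=q(\bar\varrho-\rho)+\fu\cdot(\bar j-\rho\fu)+(T-1)(\mathsf S_\mu(U)-\rho S).
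\]
Define
\[
\mathcal L(t)=\int\big\{q(\bar\varrho-\rho)+\fu\cdot(\bar j-\rho\fu)+(T-1)(\cS-\rho S)\big\}dx .
\]
We have
\[
H(t)=H(F|\mu^0)-H(\mu|\mu^0)-\iint\log\frac\mu{\mu^0}\,(F-\mu)\,dv\,dx .
\]
Since $\iint\langle v\rangle^2|F-\mu^0|\le C\delta$, replacing $F$ by $\bar F$ in the last integral costs $O(\eps\delta^2)$. By \eqref{ident1},
\begin{equation}\label{HL}
H(t)=H(F|\mu^0)-H(\mu|\mu^0)-\mathcal L(t)+O\big(\delta H(t)+\eps^2+\eps\delta^2\big).
\end{equation}
The term $H(\mu|\mu^0)$ is constant in time, because a $C^1$ Euler flow conserves mass, energy and entropy.

Subtract \eqref{Euler} from \eqref{conservation} and \eqref{balance}. With $\bar{\mathfrak m}$ the mollified defect measure, we get
\begin{align*}
\mathcal L'=\int\Big\{&\partial_tq\,(\bar\varrho-\rho)+(\nabla q+\partial_t\fu)\cdot(\bar j-\rho\fu)+\partial_tT\,(\cS-\rho S)+\nabla T\cdot(\cJ-\rho S\fu)\\
&+\nabla\fu:\Big(\int v\otimes v\bar F\,dv+\bar{\mathfrak m}-\rho\fu\otimes\fu-\rho TI\Big)+(T-1)\mathcal R\Big\}dx .
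\end{align*}
Suppose we drop $\bar{\mathfrak m}$ and $\mathcal R$, and replace $\cS$, $\cJ$ and $\int v\otimes v\bar F$ by $\mathsf S_\mu(U)$, $\mathsf J_\mu(U)$ and $\Pi_\mu(U)$. Then the integrand vanishes identically. Indeed, the energy is an additional conserved quantity of \eqref{Euler}, so its Hessian symmetrizes the Jacobian of the flux \cite{Daf}. Its gradient therefore solves the adjoint of the linearized system.

All coefficients in $\mathcal L'$ are $O(\delta)$. By \eqref{ident1} and \eqref{ident2},
\[
|\mathcal L'|\le C\delta\Big\{H(t)+\int\tr\mathfrak m(t)+\eps^2+\mathcal I(t)+\|\mathcal R(t)\|_{L^1_x}\Big\}.
\]
Combine this with \eqref{entropy}, \eqref{balance} and \eqref{HL}, and recall that $\eps\le\delta$. For small $\delta_0$ and almost every $t\le\tau/\delta$, the quantity $H_1=H+\int\tr\mathfrak m$ satisfies
\[
H_1(t)\le CH(0)+C\delta\int_0^tH_1+C\eps^{-\kappa}\delta^2\Big(\delta+\sqrt{\eps/\delta}\Big).
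\]
Gronwall's inequality gives the asserted bound for almost every $t$. Lower semicontinuity extends it to every $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-acoustic}}

\begin{proof}
Fix $\tau\ge1$ and $0<\kappa<\min(m,\frac12)$, and let $|\gamma+2|\le\gamma_\kappa$. Apply Theorem \ref{thm-balance} with $\mu=\mu^0$. In this case $\mathsf J_{\mu^0}=0$,
\[
\mathsf S_{\mu^0}(U)=\int\frac{|v|^2-5}2(\bar F-\mu^0)\,dv,\qquad
\Pi_{\mu^0}(U)=\Big\{1+\frac53(\bar\varrho-1)+\frac23\mathsf S_{\mu^0}(U)\Big\}I .
\]
By \eqref{conservation}, \eqref{entropy} and \eqref{balance}--\eqref{ident2},
\[
\partial_t\bar\varrho+\dv\bar j=0,\qquad
\partial_t\bar j+\nabla\big(\tfrac53\bar\varrho+\tfrac23\cS\big)=\dv R_1,\qquad
\partial_t\cS=\dv R_2+R_3,
\]
where each $R_i$ is $O(\eps^{-\kappa}\delta(\delta+\sqrt\eps))$ in $L^1((0,\tau)\times\mathbf T^3)$.

Let $(\tilde\sigma,\tilde u,\tilde\theta)$ be any smooth solution of \eqref{acoustic}. Test these three equations against $\tilde\sigma+\tilde\theta$, $\tilde u$ and $\tilde\theta$. The linear terms cancel. Use \eqref{ident1} at times $0$ and $t$, remove the mollifier at a cost $O(\eps\delta)$, and divide by $\delta$. For every $t\le\tau$ this gives
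\[
\bigg|\Big[\int\big(\sigma^\eps\tilde\sigma+u^\eps\cdot\tilde u+\tfrac32\theta^\eps\tilde\theta\big)dx\Big]_0^t\bigg|
\le C\eps^{-\kappa}(\delta+\sqrt\eps)\,\|(\tilde\sigma,\tilde u,\tilde\theta)\|_{C^1}.
\]
The right side tends to $0$. The acoustic flow preserves this inner product, and the values of $(\tilde\sigma,\tilde u,\tilde\theta)$ at time $t$ are arbitrary smooth functions. So the moments converge to $(\sigma,u,\theta)(t)$.

For the strong convergence we use the following facts from \cite[Propositions 3.1 and 4.11]{BGL1}. If $H(F^\eps(t)|\mu^0)=O(\delta^2)$, then $G^\eps(t)$ is relatively weakly compact in $L^1(\langle v\rangle^2dv\,dx)$. Every limit $\tilde G$ satisfies
\[
\frac12\iint\frac{\tilde G^2}{\mu^0}\,dv\,dx\le\liminf\delta^{-2}H(F^\eps(t)|\mu^0),
\]
and the convergence is strong if $\delta^{-2}H(F^\eps(t)|\mu^0)$ converges to the left side.

Now assume \eqref{entropic}. We have shown that $G(t)$ is the orthogonal projection of $\tilde G$ onto the span of $(1,v,|v|^2)\mu^0$ in $L^2(dv/\mu^0)$. By \eqref{entropy} and conservation of the acoustic energy,
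\[
\limsup\delta^{-2}H(F^\eps(t)|\mu^0)\le\frac12\iint\frac{G(t)^2}{\mu^0}\,dv\,dx\le\frac12\iint\frac{\tilde G^2}{\mu^0}\,dv\,dx .
\]
Hence equality holds throughout, $\tilde G=G(t)$, and the convergence is strong.
\end{proof}

\end{document}
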